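\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\sh}{\mathsf h}
\newcommand{\sg}{\mathsf g}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\by}{\bar y}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
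\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Ground States for Infrared Renormalized Non-Relativistic QED at Every Subluminal Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the translation-invariant Pauli-Fierz model for one charged particle of spin zero or one half, at arbitrary coupling. Hasler and Siebert proved that the infrared renormalized fiber Hamiltonian has a ground state for almost all total momenta of modulus less than one. We show, under their hypotheses, that no momentum has to be excluded. More generally, at every nonzero momentum where the slopes of the mass shell are less than one, the dressing velocities which produce a ground state form a finite nonempty set, whose extreme points are the one-sided derivatives of the mass shell. Neither differentiability nor an energy inequality is assumed for this.
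\end{abstract}

\section{Introduction}

A moving charge is accompanied by infinitely many soft photons, whose distribution depends on its velocity \cite{BN}. For this reason the fiber Hamiltonians of non-relativistic QED have no ground state when the group velocity is nonzero \cite{HH}. Following Fr\"ohlich \cite{F73,F74}, one looks for one-electron states in coherent representations of the canonical commutation relations, or equivalently for ground states of Hamiltonians from which the cloud has been removed. At small coupling this was carried out by Pizzo \cite{Piz} for the Nelson model, by Chen, Fr\"ohlich and Pizzo \cite{CF,CFP} for non-relativistic QED, and by K\"onenberg and Matte \cite{KM} for its semi-relativistic variant. A recent discussion of the momentum dependence of the dressing can be found in \cite{FHV}.

The closest predecessor of our work is the paper of Hasler and Siebert \cite{HS22}. They obtain renormalized ground states at all values of the coupling constant, for almost all total momenta $\xi$ with $|\xi|<1$. For spin one half they assume an energy inequality. Zero momentum is treated in \cite{HS20}, and an almost everywhere theorem for the Nelson model is proved in \cite{HHS}. These papers use the compactness method of \cite{GLL}. The photon number bound in \cite{HS22,HHS} comes from second derivatives of the ground state energy $E(\xi)$, which is why a null set of momenta is lost.

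At large coupling even the first derivative of $E$ is not known to exist everywhere, cf.\ \cite{Fut}. At a kink of $E$, states with different velocities have the same energy and can tunnel into each other. This resembles the localized phase of the Ohmic spin-boson model \cite{Leg}. The scaling theory of that model includes a critical point at which tunnelling dies out only logarithmically. There one cannot expect the mean number of photons to be finite, even after dressing.

In this paper we prove the existence of renormalized ground states without any regularity assumption on $E$, and we determine for which dressings they exist. As in \cite{Piz,CFP} we lower an infrared cutoff step by step. In place of a small coupling constant we use a monotonicity formula for the eigenvalues of a tilted Hamiltonian. The critical case is handled by deriving a matrix version of the scaling equations which Anderson, Yuval and Hamann \cite{AYH} and Cardy \cite{Car} found heuristically for the Kondo problem and for inverse square chains. The use of an approximately conserved quantity for these equations also goes back to that theory.

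The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:outline} describes the argument. Section~\ref{sec:cutoff} contains the estimates comparing two cutoffs. The monotonicity formula is proved in Section~\ref{sec:mono} and applied in Section~\ref{sec:finite}. Tunnelling is analyzed in Section~\ref{sec:tunnel}, and Section~\ref{sec:proof} completes the proof.

\section{Model}

Let $\FF$ be the symmetric Fock space over $L^2(\{1,2\}\times\R^3)$, with vacuum $\Omega$, field energy $\Hf=\mathrm d\Gamma(|k|)$ and field momentum $\Pf=\mathrm d\Gamma(k)$. We suppress the polarization index, and integrals over $k$ include the sum over it. We write
\[
\varphi(g)=a(g)+a^*(g),\qquad W(g)=e^{a^*(g)-a(g)} .
\]
Fix a charge $e\in\R\setminus\{0\}$, an ultraviolet cutoff $\Lambda\in(0,\infty)$ and a spin $s\in\{0,\frac12\}$. Let $S=0$ if $s=0$, and let $S$ be the vector of Pauli matrices if $s=\frac12$. With real transversal polarization vectors $\varepsilon(k)$ depending only on $\hat k=k/|k|$, put
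\[
f(k)=\frac{e\,\mathbf 1(|k|\le\Lambda)}{(2\pi)^{3/2}\sqrt{2|k|}}\,\varepsilon(k),\qquad B=\varphi(-\mathrm i k\wedge f).
\]
The fiber Hamiltonian acts in $\HH=\C^{2s+1}\otimes\FF$ and is given by
\[
H(\xi)=\tfrac12\big(\xi-\Pf+\varphi(f)\big)^2+S\cdot B+\Hf ,\qquad E(\xi)=\inf\operatorname{spec}H(\xi).
\]
For a velocity $u\in\R^3$ with $|u|<1$ define
\[
h_u(k)=\frac{u\cdot f(k)}{|k|-u\cdot k},\qquad h_{u,\sigma}=\mathbf 1(|k|\ge\sigma)h_u .
\]
The substitution $a(k)\to a(k)-h_u(k)$ turns $H(\xi)$ into
\begin{align*}
\widehat H_u(\xi)={}&\tfrac12\big(\xi-\Pf+\varphi(f+kh_u)-2\inn{f,h_u}-\inn{h_u,kh_u}\big)^2\\
&+S\cdot B+\Hf-\varphi(|k|h_u)+\inn{h_u,|k|h_u}.
\end{align*}
For $u=\nabla E(\xi)$ this is the renormalized Hamiltonian of \cite{HS22}, written in our conventions for the Weyl operators. We use the following known facts.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(i)] $H(\xi)$ is self-adjoint on $D(\Pf^2+\Hf)$. The function $E$ is bounded below and rotation invariant, and $\frac12\xi^2-E(\xi)$ is convex.
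\item[(ii)] $\widehat H_u(\xi)$ is self-adjoint on the same domain. It is the norm resolvent limit of $W(h_{u,\sigma})H(\xi)W(h_{u,\sigma})^*$ as $\sigma\downarrow0$, so its spectrum starts at $E(\xi)$.
\item[(iii)] If $s=0$, then
\begin{equation}\label{eq:EI}
E(\xi)\ge E(0)\quad\text{for all }\xi\in\R^3 .
\end{equation}
\end{itemize}
\end{thm}

For (i) and (iii) see \cite{Hir,LMS} and \cite[Section 2]{HS22}. Part (ii) is proved in \cite[Section 5]{HS22}. That proof uses only weighted $L^2$-norms of the dressing function and applies to every $u$.

We write $\xi=pn$ with $p\ge0$ and $|n|=1$, and set $\mathcal E(t)=E(tn)$. By (i) the one-sided derivatives exist and satisfy $\mathcal E'(p+)\le\mathcal E'(p-)$. We call $\xi$ \emph{subluminal} if there is a $\bar u<1$ with
\begin{equation}\label{eq:sub}
E(\xi+q)\ge E(\xi)-\bar u|q|\quad\text{for all }q\in\R^3 .
\end{equation}

\begin{lemma}\label{lem:sub}
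A momentum is subluminal if and only if $|\mathcal E'(p\pm)|<1$. If \eqref{eq:EI} holds, then every $\xi$ with $|\xi|<1$ is subluminal.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, rotation invariance gives \eqref{eq:sub} for small $q$. The standard inequality $E(\xi)\le E(\xi-k)+|k|$, see \cite[Section 15.2]{Spo}, extends this to bounded $q$, with a larger $\bar u<1$. For large $q$ we use that $E$ is bounded below. Under \eqref{eq:EI}, the bound \eqref{eq:sub} holds with $\bar u=|\xi|$ by \cite[Appendix A]{LMS}, see also \cite[Proposition C.1]{HS22}.
\end{proof}

\section{Statement of Main Results}\label{sec:results}

For $t,u\in(-1,1)$ let
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha(t,u)=\frac12\int\Delta_{tu}^2\,d\nu,\qquad \Delta_{tu}(\mu)=\frac t{1-t\mu}-\frac u{1-u\mu},\\
d\nu=\frac{e^2}{8\pi^2}(1-\mu^2)\,d\mu\quad\text{on }[-1,1].
\end{gathered}
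\end{equation}
We call the pair $t,u$ \emph{critical} if $\alpha(t,u)=1$. Let $\widehat H_{u,\sigma}(\xi)$ be the compression of $\widehat H_u(\xi)$ to the states without photons in $\{|k|<\sigma\}$.

\begin{thm}\label{thm:main}
Let $e\ne0$ and $s\in\{0,\frac12\}$, and let $\xi=pn$ be subluminal. If $\xi=0$, assume in addition \eqref{eq:EI}. Then there is a finite set $\UU\subset(-1,1)$ with
\[
\min\UU=\mathcal E'(p+),\qquad \max\UU=\mathcal E'(p-),
\]
for which the following holds.
\begin{itemize}
\item[(a)] For $|u|<1$, the operator $\widehat H_u(\xi)$ has a ground state if and only if $u\in\UU n$. In that case the projection $\widehat Q$ onto its ground states has finite rank $m_u$.
\item[(b)] Let $u\in\UU n$. For small $\sigma$, the $m_u$ lowest eigenvalues of $\widehat H_{u,\sigma}(\xi)$ are isolated from the rest of its spectrum, and their spectral projection satisfies
\[
\|\widehat Q_\sigma-\widehat Q\|\le C|\log\sigma|^{-1/2}.
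\]
If $\UU$ contains no critical pair, the right hand side can be replaced by $C\sigma^\gamma$ for some $\gamma>0$.
\end{itemize}
\end{thm}

Together with Lemma~\ref{lem:sub}, this removes the exceptional set from the existence statement of \cite[Theorem 3.5]{HS22}.

\begin{coro}
Let $e\ne0$. Suppose that $s=0$, or that $s=\frac12$ and \eqref{eq:EI} holds. Then for every $\xi=pn$ with $p<1$, the operator $\widehat H_u(\xi)$ has a ground state for $u=\mathcal E'(p+)n$ and for $u=\mathcal E'(p-)n$. In particular, $\widehat H_{\nabla E(\xi)}(\xi)$ has a ground state whenever $|\xi|<1$ and $\nabla E(\xi)$ exists.
\end{coro}

\begin{remark}
In \cite{HS22} the energy inequality is assumed for all small positive photon masses. This implies \eqref{eq:EI} by \cite[Proposition 4.1]{HS22}. Our approximating vectors come from a sharp infrared cutoff, and we make no claim about the massive approximation used there.
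\end{remark}

\begin{remark}
We do not decide whether $E$ actually has kinks. For $s=\frac12$ without \eqref{eq:EI}, we do not cover $\xi=0$, and we do not prove that all $|\xi|<1$ are subluminal.
\end{remark}

\section{Outline of the Proofs}\label{sec:outline}

Let $K$ be the Hamiltonian with infrared cutoff $\sigma$, measured from $E(\xi)$ in units of $\sigma$, and let $w$ be the velocity along $n$. Dressing the missing photons with velocity $u$ gives an almost nonnegative operator $K_u$. We call $u$ a \emph{phase} if $K_u$ has a gapped cluster of eigenvalues tending to zero, whose eigenvectors are approximate joint eigenvectors of $K$ and $w$. The errors are required to be square summable over the scales.

In Section~\ref{sec:mono} we show that for large $M$ the low eigenvalues of $K-Mw$ increase as $\sigma$ decreases, at a rate which dominates the squared errors. This produces a first phase. We then penalize the phases already found and repeat the argument. In Section~\ref{sec:finite} we prove that the procedure stops, and that the resulting phases account for all states of low energy.

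At this point we know that the velocity of a phase converges, but not how fast. A ground state requires the deviation from the limit to be square summable over the scales. We prove this in Section~\ref{sec:tunnel} by computing the change of the velocities and of the tunnelling amplitudes to second order. In Section~\ref{sec:proof} we deduce that the dressed spectral projections form a Cauchy sequence.

From now on $\xi$ is as in Theorem~\ref{thm:main} and $E=E(\xi)$. We fix $u_*\in(\bar u,1)$ and identify a number $t$ with the vector $tn$. All cutoffs are taken sufficiently small. Constants never depend on the cutoff, and $o(\cdot)$ refers to the limit in which it tends to zero. When two cutoffs are compared, $O(\cdot)$ and $o(\cdot)$ may depend on their ratio.

\section{Infrared Cutoff Hamiltonians}\label{sec:cutoff}

Let $\HH_\sigma$ and $H_\sigma(\xi)$ be defined like $\HH$ and $H(\xi)$, using only photons with $|k|\ge\sigma$. On $\HH_\sigma$ put
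\begin{gather*}
K=\sigma^{-1}(H_\sigma(\xi)-E),\qquad v=\xi-\Pf+\varphi(f),\qquad w=n\cdot v,\\
\|x\|_\pm=\|(1+K)^{\pm1/2}x\|.
\end{gather*}
The function $c(t)=\int t^2(1-t\mu)^{-1}d\nu$ is even and has $c''>0$. We extend it radially to the unit ball and define
\begin{gather*}
K_u=K-c(u)-\nabla c(u)\cdot(v-u),\\
\beta(t,u)=c(t)-c(u)-\nabla c(u)\cdot(t-u).
\end{gather*}
Thus $\beta(t,u)>0$ for $t\ne u$, and for real $t,u$
\begin{equation}\label{eq:KuKt}
K_u=K_t+\beta(t,u)+(c'(t)-c'(u))(w-t).
\end{equation}

For $\sigma'<\sigma$ we have $\HH_{\sigma'}=\HH_\sigma\otimes\FF_\Sigma$, where $\Sigma=\{\sigma'\le|k|<\sigma\}$. Objects belonging to $\sigma'$ carry a prime, and $r=\sigma/\sigma'$. The norms $\|\cdot\|_\pm$ always refer to the space in which the vector lies. Partial inner products are written $\inn{x|\phi}$. On $\FF_\Sigma$ let $N$ be the number operator, $\sh=\Hf/\sigma$, $\sg=(\varphi(f)-\Pf)/\sigma$ and $\sg_n=n\cdot\sg$. Then
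\begin{equation}\label{eq:split}
K'/r=K+\sh+v\cdot\sg+\tfrac\sigma2\sg^2+\sigma^{-1}S\cdot B_\Sigma,\qquad v'=v+\sigma\sg .
\end{equation}
The usual bounds on creation and annihilation operators give
\[
\|\varphi(f\mathbf 1_\Sigma)\theta\|+\sigma^{-1}\|B_\Sigma\theta\|\le C\sigma\|(1+\sh)^{1/2}\theta\|,
\]
uniformly in $r$.

For $|t|\le u_*$ the operator
\[
G_t=r(\sh+t\sg_n)+(r-1)c(t)
\]
is the Weyl transform of $\mathrm d\Gamma(|k|-tn\cdot k)/\sigma'$. It has the ground state $\Omega_t=W(-h_t\mathbf 1_\Sigma)\Omega$, with energy zero and gap at least $1-u_*$. For bounded $r$, the operators $(1+G_t)^m$ and $(1+N)^m$ define equivalent norms for $0\le m\le2$. The standard formulas for coherent states give
\begin{equation}\label{eq:coh}
\inn{\Omega_t,\Omega_u}=r^{-\alpha(t,u)},\qquad
\inn{\Omega_u,e^{-\tau G_t}\Omega_u}=\exp\int_\tau^{r\tau}\big(\se(\kappa)-\se(0)\big)\frac{d\kappa}\kappa ,
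\end{equation}
where $\se(\kappa)=\int\Delta_{tu}^2e^{-\kappa(1-t\mu)}d\nu$, so that $\se(0)=2\alpha(t,u)$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(a)] Conjugation with $W(h_{u,\sigma})$ maps $\sigma K_u$ to $\widehat H_{u,\sigma}(\xi)-E$, up to an additive constant of order $\sigma^2$. In particular $K_u\ge-C\sigma$.
\item[(b)] We have $v^2\le C(1+\sigma K)$ and, for unit vectors $n_\perp$ orthogonal to $n$,
\[
\pm w\le\bar u+C\sigma^{1/2}(1+K),\qquad \pm n_\perp\cdot v\le C\sigma^{1/2}(1+K).
\]
Consequently the forms $1+K_u$ and $1+K$ are comparable.
\item[(c)] There is a $C_0\ge1$, independent of $r$, such that
\[
\frac{1+K}{1+\sigma\sh}+\sh\le C_0(1+K'/r).
\]
This includes $\sigma'=0$, where $K'/r$ means $(H(\xi)-E)/\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take the expectation of \eqref{eq:split} in the coherent state $W(-h_u\mathbf 1_\Sigma)\Omega$ and let $\sigma'\downarrow0$. The expectations of $\sh$ and $\sg$ tend to $u\cdot\nabla c(u)-c(u)$ and $-\nabla c(u)$. That of $\sg^2$ stays bounded, and that of $B_\Sigma$ vanishes.

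(b) The first bound follows from $S\cdot B\ge-\Hf-C$. Filling the missing modes with the vacuum gives
\begin{equation}\label{eq:lower}
\sigma K+q\cdot v+\tfrac12q^2=H_\sigma(\xi+q)-E\ge E(\xi+q)-E-C\sigma^2 .
\end{equation}
For $w$ take $q=\mp\sigma^{1/2}n$ and use \eqref{eq:sub}. For $q\perp n$ we have $E(\xi+q)\ge E-Cq^2$. If $\xi\ne0$, this follows from rotation invariance and \eqref{eq:sub}, and if $\xi=0$ it follows from \eqref{eq:EI}. Now take $q=\mp\sigma^{1/2}n_\perp$.

(c) Let $q$ denote the field momentum in $\FF_\Sigma$, so that $|q|\le\sigma\sh$, and put
\[
D=\sigma^{-1}(H_\sigma(\xi-q)-E)+\sh .
\]
By \eqref{eq:lower} and \eqref{eq:sub}, $D\ge(1-\bar u)\sh-C\sigma$. The difference $\sigma D-\sigma'K'$ consists of the terms $v'\cdot\varphi(f\mathbf 1_\Sigma)$, $\varphi(f\mathbf 1_\Sigma)^2$ and $S\cdot B_\Sigma$. Hence, for each $\eta>0$ and small $\sigma$,
\[
D\le K'/r+\eta(1+\sh)+C_\eta(1+\sigma'K').
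\]
It follows that $1+D+\sh\le C(1+K'/r)$. Finally, $D$, $K$, $\sh$ and $q$ can be treated fiberwise in $\sh$ and $q$. Since $(v-q)^2\le C(1+\sigma D)$, we get
\[
K=D-\sh+\sigma^{-1}\big(q\cdot(v-q)+\tfrac12q^2\big)\le C(1+D)(1+\sigma\sh).\qedhere
\]
\end{proof}

We note three consequences of (c). For $\tau\ge1$,
\begin{align}
\min(1+K,\sigma^{-1})&\le2C_0(1+K'/r),\label{eq:trunc}\\
\Big(1+\frac{K'}{r\tau}\Big)^{-1}&\le C_0(1+\sigma\sh)\Big(1+\frac K\tau\Big)^{-1}.\label{eq:dual}
\end{align}
Moreover, with $\chi_t=\mathbf 1(G_t\le\sigma^{-1/2})$ and $\tn\theta=\|(1+N)\theta\|+\sigma^{1/2}\|(1+N)^2\theta\|$,
\begin{equation}\label{eq:chi}
\begin{gathered}
\|(1+G_t)^{1/2}\phi\|=O(\|\phi\|_+),\qquad \|(1-\chi_t)\phi\|=O(\sigma^{1/4})\|\phi\|_+,\\
\tn{\chi_t\theta}=O(\|(1+G_t)\theta\|).
\end{gathered}
\end{equation}

For a unit vector $x\in D(K)$ and $|t|\le u_*$ we define the \emph{defect}
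\[
\df(x,t)=\|K_tx\|_-+\|(w-t)x\|_-+\sigma^{1/4}.
\]
A bounded defect implies that $\|x\|_+$ is bounded. The next lemma says that a vector with small defect acts on softer photons like a classical source.

\begin{lemma}\label{lem:ext}
Let $r$ be bounded, $\df(x,t)\le1$ and $\theta\in D(N^2)$. Then, in the norm $\|\cdot\|_-$,
\begin{align}
K'_u(x\otimes\theta)={}&x\otimes(G_t+\beta(t,u))\theta+rK_tx\otimes\theta\notag\\
&+(w-t)x\otimes\big(r\sg_n+rc'(t)-n\cdot\nabla c(u)\big)\theta+O(\sigma^{1/2})\tn\theta,\label{eq:ext1}\\
(w'-t)(x\otimes\theta)={}&(w-t)x\otimes\theta+O(\sigma)\tn\theta.\label{eq:ext2}
\end{align}
Except for the first term in \eqref{eq:ext1}, all terms on the right are $O(\df(x,t))\tn\theta$. In particular, $\df(x\otimes\Omega_t,t)=O(\df(x,t))$. If $\beta(t,u)$ is bounded away from zero, then
\begin{equation}\label{eq:other}
\|\inn{x|\phi}\|=O\big(\|K_u'\phi\|_-+\df(x,t)\|\phi\|_+\big).
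\end{equation}
\end{lemma}
\begin{proof}
Insert $K=K_t+c(t)+c'(t)(w-t)$ into \eqref{eq:split}. Tensor products are estimated by \eqref{eq:dual}, and the transversal components of $v$ by Lemma~\ref{lem:basic}(b). For \eqref{eq:other}, pair \eqref{eq:ext1} with $\phi$, choose $\theta=(G_t+\beta(t,u))^{-1}\chi_t\inn{x|\phi}$, and use \eqref{eq:chi}.
\end{proof}

\section{A Monotonicity Formula}\label{sec:mono}

We shall fix a large number $M\ge4C_0+1$, depending only on $e$, $\Lambda$, $\xi$ and $u_*$. Given $M$, put
\[
\Gamma=\max\Big\{\frac{8M}{1-u_*},\,64C_0^2\Big\},\qquad\sigma_j=\Gamma^{-j},\qquad\HH_j=\HH_{\sigma_j},\qquad c_0=\frac{1-\bar u}4 .
\]

\begin{defn}
A number $u\in[-\bar u,\bar u]$ is a \emph{phase} of multiplicity $m_u\ge1$ if the following holds.
\begin{itemize}
\item[(P1)] The first $m_u$ min-max values of $K_u$ on $\HH_j$ tend to zero as $j\to\infty$, and the next one is bounded away from zero. We write $V_{u,j}$ for the span of the first $m_u$ eigenvectors and $Q_{u,j}$ for the projection onto it.
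\item[(P2)] For some $(y_j)\in\ell^2$ and all large $j$, the space $V_{u,j}$ has an orthonormal basis $(x_i)$ with $\df(x_i,t_i)\le y_j$ for suitable $t_i$.
\end{itemize}
\end{defn}

By \eqref{eq:KuKt}, the numbers $t_i$ tend to $u$. Basis vectors of different phases are approximate eigenvectors of $w$ with distinct eigenvalues, so their inner products are $O(y_j)$.

\begin{lemma}\label{lem:low}
Let $u$ satisfy (P1). Let $z_1,\dots,z_{m_u}\in\HH_j$ be orthonormal with $\df(z_i,t_i)\le\eta$, where $\eta$ and $|t_i-u|$ are small. Then $\zeta_i=Q_{u,j}^\perp z_i$ satisfies $\|\zeta_i\|_+\le C\eta$. The symmetric orthonormalization of the vectors $z_i-\zeta_i$ has the form
\[
x_i=z_i-\zeta_i+\sum_lO(\eta^2)(z_l-\zeta_l),
\]
and $\df(x_i,t_i)\le C\eta$.
\end{lemma}
\begin{proof}
By \eqref{eq:KuKt}, $\|(K_u-\beta(t_i,u))z_i\|_-\le C\eta$, and $K_u-\beta(t_i,u)$ is comparable to $1+K$ on the range of $Q_{u,j}^\perp$. The Gram matrix of the vectors $z_i-\zeta_i$ is $1-(\inn{\zeta_l,\zeta_i})$.
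\end{proof}

For a phase $u$ and fixed $T\in\N$, the lemma applies to $z_i=x_i\otimes\Omega_{t_i}\in\HH_{j+T}$. So these vectors are within $O(y_j)$ of an orthonormal basis of $V_{u,j+T}$.

Now let $\UU'$ be a finite, possibly empty set of phases, and let $P_j=\sum_{u\in\UU'}Q_{u,j}$. For $\sigma\in I_j=[\sigma_{j+2},\sigma_{j+1}]$ define on $\HH_\sigma$
\[
\bar K=K+\frac{\sigma_j}\sigma P_j\otimes1,\qquad L=\bar K-Mw .
\]
Let $\lambda_1\le\lambda_2\le\cdots$ be the min-max values of $L$, and put
\[
\lambda_i^*=\min(\lambda_i,\lambda_1+c_0,3M).
\]
Let $L(q)$ be obtained from $L$ by replacing $\xi$ with $\xi-q$ in $H_\sigma$ and in $w$. For $|q|\le\sigma h$ and large $j$ we have
\begin{equation}\label{eq:gap}
\begin{aligned}
L(q)-\tfrac{\sigma_j}\sigma P_j+h&\ge5M&&\text{if }h\ge\Gamma,\\
L(q)+h&\ge\min(\lambda_1+3c_0,5M)&&\text{if }h\ge\tfrac9{10}.
\end{aligned}
\end{equation}
Indeed, by \eqref{eq:lower} and \eqref{eq:sub} the first operator is at least $(1-\bar u)h-M-1$. For $h\le\Gamma$, Lemma~\ref{lem:basic}(b) bounds the second from below by $L+4c_0h-o(1)(1+K)$.

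\begin{lemma}\label{lem:disc}
For large $j$, the spectrum of $L$ below $\min(\lambda_1+2c_0,4M)$ is discrete.
\end{lemma}
\begin{proof}
We use a tightness argument in the spirit of \cite{Ger}. Let $\lambda$ lie in this range, and let $\phi_m$ be unit vectors whose spectral supports shrink to $\lambda$. For $|k|<\sigma_j$ the pull-through formula reads
\[
\big(L(k)+|k|/\sigma-\lambda\big)a(k)\phi_m=-F(k)\phi_m+a(k)(L-\lambda)\phi_m,
\]
where $\sigma F(k)=f(k)\cdot(v-M\sigma n)-\mathrm iS\cdot(k\wedge f(k))$. For $|k|\ge\sigma_j$ it holds with the penalty removed on the left and with $-\frac{\sigma_j}\sigma a(k)P_j\phi_m$ added on the right. Here $a(k)P_j$ is a square integrable operator valued function, because $P_j$ has finite rank on $\HH_j$. By \eqref{eq:gap},
\[
a(k)\phi_m=X(k)(1+K)^{1/2}\phi_m+o(1)\quad\text{in }L^2(dk)\text{ as }m\to\infty,
\]
with a Bochner square integrable function $X$ whose values are bounded operators. Approximate $X$ by step functions. It follows that the photon number of $\phi_m$ is bounded, and that the number of photons orthogonal to a suitable finite dimensional subspace is as small as we wish for large $m$. So $(\phi_m)$ is relatively compact, and $\lambda$ is not in the essential spectrum.
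\end{proof}

A dot will denote the right derivative with respect to $-\log\sigma$.

\begin{prop}\label{prop:mono}
If $M$ is large enough, the following holds for every $\UU'$ and all large $j$. The functions $\lambda_i^*$ are continuous on $I_j$. For each $\sigma\in I_j\setminus\{\sigma_{j+2}\}$, the eigenvalues with $\lambda_i=\lambda_i^*$ have orthonormal eigenvectors $x_i$ such that, with $t_i=\inn{x_i,wx_i}$ and certain $\sfb_i\ge0$,
\begin{gather}
\lambda_i=c(t_i)-Mt_i+\sfb_i+O(\sigma),\qquad \dot\lambda_i\ge\tfrac12\sfb_i-C\sigma^{1/2},\label{eq:mono}\\
\df(x_i,t_i)^2+\inn{x_i,P_jx_i}\le C(\sfb_i+\sigma^{1/2}).\label{eq:mono2}
\end{gather}
\end{prop}
\begin{proof}
\underline{Step 1:} The derivative.

Add a thin shell, $\sigma'=e^{-\eta}\sigma$, and let $q$ be its field momentum. Then $\sigma'L'$ is the sum of $\sigma(L(q)+\sh)$, a term linear in the field operators of the shell, and the terms $\frac12\varphi(f\mathbf 1_\Sigma)^2+M(\sigma-\sigma')w'$. The linear term is form bounded of size $\eta^{1/2}$, and the remaining terms are of size $\eta$. By \eqref{eq:gap}, the sectors of $L(q)+\sh$ with photons in the shell lie well above the eigenvalues under consideration. This gives continuity.

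Second order perturbation theory for an isolated eigenvalue $\lambda$, see \cite[Chapter VII]{Kato}, now shows that the right derivatives of its branches are the eigenvalues of a Hermitian form $\mathcal M$ on the eigenspace. The rescaling by $e^\eta$ contributes $\lambda$, and the change of the tilt contributes $M\inn{x,wx}$. Hence, for unit vectors $x$,
\[
\mathcal M(x)=\inn{x,\bar Kx}-\sigma^3\int_{S^2}\big\langle F(\sigma\hat k)x,(L(\sigma\hat k)+1-\lambda)^{-1}F(\sigma\hat k)x\big\rangle\,d\hat k+O(\sigma).
\]
We choose the $x_i$ to diagonalize $\mathcal M$.

Let $\mu=n\cdot\hat k$ and $\mathcal R_\mu^{-1}=L-\lambda+1-\mu w$. Lemma~\ref{lem:basic}(b) and $\lambda\le\min(\lambda_1+c_0,3M)$ give the two bounds
\[
\mathcal R_\mu^{-1}\ge3c_0-o(1)(1+\bar K),\qquad \mathcal R_\mu^{-1}\ge\tfrac12\bar K-5M .
\]
Their convex combination with weight $c_0/(5M)$ on the second yields
\begin{equation}\label{eq:res}
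\mathcal R_\mu^{-1}\ge c_0\big(1+\bar K/(11M)\big).
\end{equation}
So the transversal components of $v$ can be dropped, and
\[
\mathcal M(x)=\inn{x,\bar Kx}-\int\inn{wx,\mathcal R_\mu wx}\,d\nu+O(\sigma^{1/2}).
\]
Put $t=\inn{x,wx}$ and $\Phi=(w-t)x$. Then $|t|\le u_*$, $\Phi\perp x$ and $(1-t\mu)wx=t\mathcal R_\mu^{-1}x+\Phi$. Therefore
\begin{equation}\label{eq:Mx}
\mathcal M(x)=\inn{x,\bar Kx}-c(t)-\int\frac{\inn{\Phi,\mathcal R_\mu\Phi}}{(1-t\mu)^2}\,d\nu+O(\sigma^{1/2}).
\end{equation}

\underline{Step 2:} The tilt makes the integral in \eqref{eq:Mx} small.

By Lemma~\ref{lem:basic}(a) we can choose $C$ such that
\[
A:=K_t+\tfrac{\sigma_j}\sigma P_j+C\sigma\ge\tfrac{\sigma_j}\sigma P_j\ge0.
\]
Put $\sfb=\inn{x,Ax}=\inn{x,\bar Kx}-c(t)+C\sigma$. This gives the first formula in \eqref{eq:mono}, and $\sfb\le5M$. The eigenvalue equation says that $(A-\sfb)x=(M-c'(t))\Phi$. Since $A\ge0$,
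\begin{align*}
(M-c'(t))^2\inn{\Phi,(A+M)^{-1}\Phi}&=(\sfb+M)^2\inn{x,(A+M)^{-1}x}-(\sfb+M)\\
&\le\frac{\sfb(\sfb+M)}M\le6\sfb .
\end{align*}
For large $M$ we have $A\le2\bar K+M$, so \eqref{eq:res} implies $\mathcal R_\mu\le CM(A+M)^{-1}$. Here $C$ is independent of $M$, $\Gamma$ and $\UU'$. The integral in \eqref{eq:Mx} is thus at most $C\sfb/M$. We fix $M$ so large that this is at most $\sfb/2$, and that $c(t)-Mt$ is strictly decreasing on $[-u_*,u_*]$. This proves \eqref{eq:mono}.

The last display also gives $\|\Phi\|_-^2\le C\sfb$. Moreover $\|Ax\|_-^2\le C\sfb$ and $\inn{x,P_jx}\le\sfb$, which proves \eqref{eq:mono2}.
\end{proof}

At $\sigma=\sigma_{j+2}$ the penalty changes from $\Gamma^2P_j$ to $\Gamma P_{j+1}$. We show that this costs only a summable amount. Here $(y_j)$ serves for all phases in $\UU'$.

\begin{lemma}\label{lem:switch}
At this change each $\lambda_i^*$ decreases by at most $C(y_j+y_{j+1})^2$, where $C$ does not depend on $i$.
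\end{lemma}
\begin{proof}
Let $L$ be the new operator, let $\Theta=\mathbf 1(L\le\min(\lambda_1+c_0,3M))$, and let $y=y_j+y_{j+1}$. By the min-max principle it suffices to show that $\|P_j\Theta\|\le Cy$. Note that $\|L\Theta\|\le3M$.

Let $x$ be a basis vector at scale $j+1$, with parameter $t$, and put $X=\inn{x|\Theta}$. By Lemma~\ref{lem:ext}, $L$ acts on $x\otimes\theta$ as $G=G_t+c(t)-Mt+\Gamma$ acts on $\theta$, up to $O(y)\tn\theta$. Taking $\theta$ in the range of $G^{-1}\chi_t$ and using \eqref{eq:chi}, we find
\[
X=G^{-1}\chi_tXL+O(y).
\]
Since $G\ge7M$, it follows that $\|X\|\le\frac37\|X\|+Cy$. Hence $\|P_{j+1}\Theta\|\le Cy$.

Next let $x$ be a basis vector at scale $j$, and let $\pi$ be the projection onto $\Omega_t$ in the shell between $\sigma_{j+1}$ and $\sigma_j$. The operator $G_t$ of the double shell commutes with $\pi$ and is at least $\Gamma(1-u_*)\ge8M$ on the range of $1-\pi$. The penalty contributes only $O(y)$, by what we just proved. So the same argument gives $\|(1-\pi)\inn{x|\Theta}\|\le Cy$. Finally, $x\otimes\Omega_t$ is within $Cy$ of the range of $P_{j+1}$, so $\|\pi\inn{x|\Theta}\|\le Cy$ as well.
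\end{proof}

\section{Finiteness and Completeness of the Phases}\label{sec:finite}

By Proposition~\ref{prop:mono} and Lemma~\ref{lem:switch}, the bounded functions $\lambda_i^*$ increase as $\sigma\downarrow0$, up to errors which are summable uniformly in $i$. So they have limits $l_i=l_i(\UU')$.

\begin{lemma}\label{lem:new}
Suppose that $l_1\le2M$. Then $l_i>l_1+c_0/2$ for all large $i$, and there is a phase $u\notin\UU'$ with $c(u)-Mu=l_1$.
\end{lemma}
\begin{proof}
Choose $\sigma$ so small that $|\lambda_1-l_1|$ and the sum of all later errors are less than $c_0/8$. By Lemma~\ref{lem:disc}, $\lambda_i^*=\lambda_1+c_0$ at this $\sigma$ for large $i$. This proves the first claim.

Let $m$ be the number of indices with $l_i=l_1$. The increments of $\lambda_1+\dots+\lambda_m$ over the intervals $I_j$ are absolutely summable. By the mean value inequality for right derivatives and \eqref{eq:mono}, we can choose a point in each $I_j$ such that the values of $\sfb_1+\dots+\sfb_m$ at these points are summable in $j$. At these points $c(t_i)-Mt_i\to l_1$. So the $t_i$ have a common limit $u\in[-\bar u,\bar u]$ with $c(u)-Mu=l_1$. By \eqref{eq:mono2} and Lemma~\ref{lem:ext}, the orthonormal vectors
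\[
z_i=x_i\otimes\Omega_{t_i}\in\HH_{j+2},\qquad i=1,\dots,m,
\]
have square summable defects. In particular, the first $m$ min-max values of $K_u$ tend to zero.

If $u$ were in $\UU'$, then $z_1$ would be asymptotically contained in $V_{u,j+2}$, and hence in $V_{u,j}\otimes\FF_\Sigma$. This contradicts $\inn{x_1,P_jx_1}\to0$. So $u\notin\UU'$.

Suppose that, along a subsequence, $K_u\le o(1)$ on a subspace of $\HH_{j+1}$ of dimension $m+1$. Let $z$ be a unit vector in it and let $t=\inn{z,wz}$. From \eqref{eq:KuKt} and $K_t\ge-C\sigma$ we get $t\to u$, and thus $\inn{z,(K-Mw)z}\to l_1$. Since $K_u\ge-C\sigma$, we also have $\|K_uz\|_-\to0$, so $P_jz\to0$ by \eqref{eq:other}. All of this is uniform in $z$. Hence $l_{m+1}\le l_1$, a contradiction. This proves (P1), and (P2) follows from Lemma~\ref{lem:low}.
\end{proof}

Start from $\UU'=\emptyset$, and add a new phase as long as $l_1\le2M$. We claim that this stops. Otherwise we obtain distinct phases $u_1,u_2,\dots$, for which the numbers $c(u_i)-Mu_i\le2M$ are nondecreasing, because the penalty grows. Choose $i$ such that $c(u_i)-Mu_i$ is within $c_0/4$ of the supremum, and let $\UU'=\{u_1,\dots,u_{i-1}\}$. By \eqref{eq:other}, each of the phases $u_i,u_{i+1},\dots$ supplies approximate eigenvectors of $L$, with eigenvalues at most $l_1+c_0/4$. This contradicts the first claim of Lemma~\ref{lem:new}.

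We have thus found a finite set $\UU$ of phases with $l_1(\UU)>2M$. In what follows, $(x_l,t_l)$ runs through bases as in (P2), at scale $j$, of all phases in $\UU$.

\begin{prop}\label{prop:complete}
There is a constant $C$ such that the following holds for every $T\in\N$, $R\ge R(T)$ and $j\ge j(T,R)$. For $\phi\in\HH_{j+T}$ with $\|\phi\|_+\le1$, put
\[
\theta_l=\mathbf 1(G_{t_l}\le R)\inn{x_l|\phi},\qquad \phi_1=\phi-\sum_lx_l\otimes\theta_l .
\]
Then
\[
\|(\Gamma^T+K)^{1/2}\phi_1\|^2+\sum_l\|(1+G_{t_l})^{1/2}\theta_l\|^2\le C .
\]
\end{prop}
\begin{proof}
Lemma~\ref{lem:ext} with $u=0$, and the asymptotic orthonormality of the $x_l$, give
\[
\|\phi\|_+^2=\|\phi_1\|_+^2+\sum_l\inn{\theta_l,(1+G_{t_l}+c(t_l))\theta_l}+o(1).
\]
Since $c\ge0$, it only remains to show that $\|\phi_1\|^2\le C\Gamma^{-T}$.

On $\HH_{j+1}$ we have $L\ge2M$ and $-Mw\le M+K$, so $M\le2K+\Gamma P_j$. Splitting a vector according to $K\le\sigma_{j+1}^{-1}$ and $K>\sigma_{j+1}^{-1}$, we deduce
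\[
M\le2\min(1+K,\sigma_{j+1}^{-1})+2\Gamma P_j .
\]
Now \eqref{eq:trunc} and $M\ge4C_0+1$ yield
\[
\|\phi_1\|^2\le4C_0\Gamma^{1-T}\|\phi_1\|_+^2+2\Gamma\inn{\phi_1,P_j\phi_1}.
\]
By \eqref{eq:chi}, the last term is $O(R^{-1})+o(1)$.
\end{proof}

\section{Tunnelling Estimates}\label{sec:tunnel}

In this section $a,b$ denote elements of $\UU$, and we often omit the scale $j$. Define the following maps on $V_a$:
\[
\delta_a=Q_a(w-a)Q_a,\qquad \Phi_a=Q_a^\perp wQ_a,\qquad Z_a=Q_aK_aQ_a-\beta(a+\delta_a,a).
\]
For maps into $\HH_j$, we let $\|\cdot\|_\pm$ denote the Hilbert-Schmidt norm with weight $(1+K)^{\pm1/2}$. We write $\|\delta\|=\max_a\|\delta_a\|$ and redefine
\[
y_j=\sigma_j^{1/4}+\max_a\big(\|\Phi_a\|_-+\|Z_a\|\big).
\]
In a basis as in (P2), the matrices of $a+\delta_a$ and $Q_aK_aQ_a$ are diagonal with entries $t_i$ and $\beta(t_i,a)$, up to the defects. Hence $\delta_a\to0$ and $(y_j)\in\ell^2$.

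From now on $(x_i)$ is an eigenbasis of $a+\delta_a$, with eigenvalues $t_i$. By \eqref{eq:KuKt},
\begin{equation}\label{eq:eig}
(w-t_i)x_i=\Phi_ax_i,\qquad K_{t_i}x_i=Z_ax_i+(c'(a)-c'(t_i))\Phi_ax_i ,
\end{equation}
so $\df(x_i,t_i)\le Cy_j$.

We write $a\sim b$ if the pair is critical. By \eqref{eq:alpha}, the derivative $\partial_a\alpha(a,b)$ is nonzero and has the sign of $a-b$ when $a\ne b$. So each phase has at most one critical partner on either side, and the graph $(\UU,\sim)$ is a disjoint union of paths.

Choose $0<\epsilon<1/8$ with $\epsilon<|1-\alpha(a,b)|$ for all noncritical pairs. With a large fixed $j_0$, put
\[
\by_j=\sup_{i\ge j_0}\Gamma^{-\epsilon|i-j|}y_i .
\]
Then
\begin{equation}\label{eq:env}
(\by_j)\in\ell^2,\qquad \Gamma^{-\epsilon}\le\by_{j+1}/\by_j\le\Gamma^\epsilon,\qquad\sigma_j^\epsilon\le C\by_j,\qquad\sigma_j^{1/4}=o(\by_j^2).
\end{equation}

For $a\ne b$ define the \emph{tunnelling amplitude} $Y_{ba}\colon V_a\to V_b$ by
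\[
\inn{x_l,Y_{ba}x_i}=\inn{x_l,(K-\mathsf s(w))x_i},\qquad x_i\in V_a,\quad x_l\in V_b,
\]
where $\mathsf s$ is the affine function which agrees with $c$ at $t_i$ and at $t_l$. Then $Y_{ab}=Y_{ba}^*$ and $Y_{ba}=O(\by)$. We also put $F_{ba}=Q_b\Phi_a$.

Let us pass from scale $j$ to scale $j+T$, with $T$ fixed and $r=\Gamma^T$. Apply Lemma~\ref{lem:low} to $z_i=x_i\otimes\Omega_{t_i}$. We identify $V_a'$ with $V_a$ by means of the resulting basis, and define $\zeta_a\colon V_a\to\HH_{j+T}$ by $\zeta_ax_i=\zeta_i$. Thus $\|\zeta_a\|_+=O(\by)$. Put
\[
\psi_a=(r\sg_n+(r-1)c'(a))\Omega_a .
\]

\begin{lemma}\label{lem:step}
We have $Z_a=o(\by)$ and, with errors in \eqref{eq:s2} measured in $\|\cdot\|_-$,
\begin{gather}
\delta_a'-\delta_a=\zeta_a^*(w'-a)\zeta_a-\zeta_a^*(\Phi_a\otimes\Omega_a)-(\Phi_a\otimes\Omega_a)^*\zeta_a+o(\by^2),\label{eq:s1}\\
K_a'\zeta_a=\Phi_a\otimes\psi_a+o(\by),\qquad \Phi_a'=\Phi_a\otimes\Omega_a-(w'-a)\zeta_a+o(\by),\label{eq:s2}\\
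\inn{x_l,Y_{ba}'x_i}=r^{1-\alpha(t_l,t_i)}\inn{x_l,Y_{ba}x_i}+\rho_{li}+o(\by^2).\label{eq:s3}
\end{gather}
Here, with $\mathcal S=K'-\mathsf s(w')$,
\[
\rho_{li}=\inn{\zeta_l,\mathcal S\zeta_i}-\inn{\zeta_l,\mathcal Sz_i}-\inn{\mathcal Sz_l,\zeta_i}=O(\by^2).
\]
Furthermore,
\begin{equation}\label{eq:YF}
Y_{ba}=-\frac{\beta(b,a)}{b-a}F_{ba}+o(\by),
\end{equation}
and $Y_{ba}=o(\by)$ unless $a\sim b$.
\end{lemma}
\begin{proof}
For $x_l,x_i\in V_a$ we have $\inn{x_l,\Phi_ax_i}=0$. So \eqref{eq:ext2} gives $\inn{z_l,(w'-t_i)z_i}=O(\sigma)$. Expand the matrix elements of $w'-t_i$ in the new basis. Since $t_i\to a$, the orthonormalization and the replacement of $t_i$ by $a$ in the quadratic terms cost only $o(\by^2)$. This gives \eqref{eq:s1}.

In the same way, \eqref{eq:ext1} and \eqref{eq:eig} give
\[
\inn{z_l,(K_a'-\beta(t_i,a))z_i}=r\inn{x_l,Z_ax_i}\inn{\Omega_{t_l},\Omega_{t_i}}+O(\sigma^{1/2}),
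\]
and hence $Z_a'=rZ_a+o(\by)$. Take $T=1$. By \eqref{eq:env}, the finite number $\limsup_j\|Z_a\|/\by_j$ is at most $\Gamma^{\epsilon-1}$ times itself, so it vanishes.

Therefore $K_{t_i}x_i=o(\by)$ in \eqref{eq:eig}. This implies \eqref{eq:YF}, because $K-\mathsf s(w)=K_{t_i}+(c'(t_i)-\mathsf s')(w-t_i)$. To get \eqref{eq:s2}, apply $Q_a'^\perp$ to \eqref{eq:ext1} and \eqref{eq:ext2}. The components in $V_a'$ of the right hand sides of \eqref{eq:s2} are $O(\by^2)$, since $V_a'$ is within $O(\by)$ of $V_a\otimes\FF_\Sigma$ and $Q_a'w'\zeta_a=\Phi_a'^*\zeta_a$.

For \eqref{eq:s3}, consider the affine function $t\mapsto\inn{\Omega_{t_l},r(\sh+t\sg_n)\Omega_{t_i}}$. At $t=t_i$ and at $t=t_l$ it equals $-(r-1)c(t)\inn{\Omega_{t_l},\Omega_{t_i}}$, because $G_t\Omega_t=0$. So it equals $-(r-1)\mathsf s(t)\inn{\Omega_{t_l},\Omega_{t_i}}$ for all $t$. By \eqref{eq:split} and \eqref{eq:coh},
\[
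\inn{z_l,\mathcal Sz_i}=r^{1-\alpha(t_l,t_i)}\inn{x_l,Y_{ba}x_i}+O(\sigma^{1/2}).
\]
Both $\mathcal Sz_i$ and $\mathcal Sz_l$ are $O(\by)$. Passing to the new bases therefore adds $\rho_{li}+O(\by^3)$.

It remains to note that $Y_{ba}'$ is defined with $\delta'$ in place of $\delta$. The two coefficients of $\mathsf s$ are smooth functions of $(t_l,t_i)$. They act, as functions of left multiplication by $\delta_b'$ and right multiplication by $\delta_a'$, on the maps $Q_b'Q_a'$ and $Q_b'w'Q_a'$, which are $O(\by)$. Since $\delta'-\delta=O(\by^2)$, the difference is $O(\by^3)$.

Finally, for a noncritical pair, \eqref{eq:s3} with $T=1$ gives $Y_{ba}'=\Gamma^{1-\alpha(a,b)}Y_{ba}+o(\by)$. Read this forwards if $\alpha(a,b)>1$ and backwards otherwise. It shows that $\limsup_j\|Y_{ba}\|/\by_j$ is at most $\Gamma^{\epsilon-|1-\alpha(a,b)|}$ times itself.
\end{proof}

The next lemma expresses all of $\Phi_a$ through the critical amplitudes. In the Fock space of a shell with ratio $r=\Gamma^T$, let
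\[
\vartheta_{ba}^T=r\beta\,(G_b+\beta)^{-1}\Omega_a,\qquad\beta=\beta(b,a).
\]
Subtracting $G_a\Omega_a=0$ from $G_b\Omega_a$, we obtain
\begin{equation}\label{eq:psi}
(b-a)\psi_a=(G_b+\beta)\Omega_a-r\beta\,\Omega_a .
\end{equation}

\begin{lemma}\label{lem:struct}
There is a constant $C$ such that for every $T$ and all $j\ge j(T)$
\[
\Big\|\Phi_a'-\sum_{b\sim a}F_{ba}\otimes\vartheta_{ba}^T\Big\|_-\le C2^{-T}\by_{j+T}.
\]
\end{lemma}
\begin{proof}
We first bound the high energy part of $\Phi_a$. Let $g_j(\tau)$ be the Hilbert-Schmidt norm of $(1+K/\tau)^{-1/2}\Phi_a$ at scale $j$. For a single step, $\Phi_a'x_i=\Phi_ax_i\otimes\Omega_{t_i}+O(\by)$ holds in the unweighted norm, because $\|w'\zeta_i\|\le C\|\zeta_i\|_+$. So \eqref{eq:dual} gives
\[
g_{j+1}(\Gamma\tau)\le(2C_0)^{1/2}g_j(\tau)+C\by_j,\qquad \tau\ge1.
\]
Iterate this $T$ times, starting from $g_j(1)\le\by_j$. By \eqref{eq:env} and $\Gamma\ge64C_0^2$,
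\begin{equation}\label{eq:tail}
\|(\Gamma^T+K')^{-1/2}\Phi_a'\|\le C\big((2C_0)^{1/2}\Gamma^{\epsilon-1/2}\big)^T\by_{j+T}\le C2^{-T}\by_{j+T}.
\end{equation}

Next let $\theta$ range over a set on which $\|(1+N)^2\theta\|$ is bounded, and let $x_l\in V_b$ with $b\ne a$. Pair the first equation in \eqref{eq:s2} with $x_l\otimes(G_b+\beta)^{-1}\theta$ and use Lemma~\ref{lem:ext}. This gives
\[
\inn{x_l\otimes\theta,\zeta_i}=\inn{x_l,F_{ba}x_i}\inn{\theta,(G_b+\beta)^{-1}\psi_a}+o(\by).
\]
The second equation in \eqref{eq:s2}, together with \eqref{eq:psi}, then yields
\[
\inn{x_l\otimes\theta,\Phi_a'x_i}=\inn{x_l,F_{ba}x_i}\inn{\theta,\vartheta_{ba}^T}+o(\by).
\]
For $x_l\in V_a$ the left hand side is $o(\by)$, because $\inn{x_l,\Phi_ax_i}=0$ and $(w'-a)(x_l\otimes\theta)=o(1)$.

Now take $\phi$ with $\|\phi\|_+\le1$ and decompose it by Proposition~\ref{prop:complete}. The contribution of $\phi_1$ to $\inn{\phi,\Phi_a'x_i}$ is bounded by \eqref{eq:tail}. The other contributions were just computed, and the noncritical ones are $o(\by)$. Finally, $\inn{\theta_l,\vartheta^T_{ba}}$ differs from $\inn{\phi,x_l\otimes\vartheta^T_{ba}}$ by $O(R^{-1/2})$. Choosing $R$ large proves the claim.
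\end{proof}

Let $\|Y\|^2$ be the sum of $\tr(Y_{ab}Y_{ba})$ over the unordered critical pairs.

\begin{prop}\label{prop:flow}
There are constants $\mathsf k_{ab}>0$ such that, for the step from $j$ to $j+1$,
\begin{gather}
\delta_a'-\delta_a=\sum_{b\sim a}\sgn(b-a)\,\mathsf k_{ab}\,Y_{ab}Y_{ba}+o(\by^2),\label{eq:f1}\\
\inn{x_l,Y_{ba}'x_i}=\Gamma^{1-\alpha(t_l,t_i)}\inn{x_l,Y_{ba}x_i}+o(\by^2)\qquad\text{if }a\sim b.\label{eq:f2}
\end{gather}
Moreover,
\begin{equation}\label{eq:f3}
\by_j\le C(\|Y\|_j+\sigma_j^\epsilon).
\end{equation}
\end{prop}
\begin{proof}
Fix $T$ and apply Lemma~\ref{lem:struct} between the scales $j-T$ and $j$. The maps $F_{ba}$ below belong to the scale $j-T$. By \eqref{eq:s3} and \eqref{eq:YF}, for critical pairs they agree with those at scale $j$ up to $o(\by)$.

In the shell between the scales $j-T$ and $j+1$, put
\[
\varsigma_{ba}=(b-a)^{-1}\big(\vartheta_{ba}^T\otimes\Omega_a-\vartheta_{ba}^{T+1}\big).
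\]
The operator $G_b$ of this shell is $\Gamma G_b\otimes1+1\otimes G_b$. So \eqref{eq:psi}, applied to the last step, gives $(G_b+\beta)\varsigma_{ba}=\vartheta_{ba}^T\otimes\psi_a$. By Lemma~\ref{lem:ext}, the map $\sum_{b\sim a}F_{ba}\otimes\varsigma_{ba}$ therefore solves the first equation in \eqref{eq:s2}, up to $C2^{-T}\by$. Its component in $V_a'$ is $o(\by)$. The gap in (P1) implies
\begin{equation}\label{eq:zeta}
\Big\|\zeta_a-\sum_{b\sim a}F_{ba}\otimes\varsigma_{ba}\Big\|_+\le C2^{-T}\by .
\end{equation}

Insert this and Lemma~\ref{lem:struct} into \eqref{eq:s1}. Up to $C2^{-T}\by^2$ we obtain
\[
\delta_a'-\delta_a=\sum_{b\sim a}\frac{\|\vartheta_{ba}^{T+1}\|^2-\|\vartheta_{ba}^T\|^2}{b-a}\,F_{ba}^*F_{ba}.
\]
For a critical pair we have $\se(0)=2$. Use \eqref{eq:coh} and $(G_b+\beta)^{-2}=\int_0^\infty\tau e^{-\tau(G_b+\beta)}d\tau$, and substitute $\tau\to\tau/r$ with $r=\Gamma^T$. The numerator becomes
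\[
\beta^2\int_0^\infty\tau e^{-\beta\tau/r}\exp\Big(\int_{\tau/r}^\tau(\se(\kappa)-2)\frac{d\kappa}\kappa\Big)\Big[\exp\Big(\int_\tau^{\Gamma\tau}\se(\kappa)\frac{d\kappa}\kappa\Big)-1\Big]d\tau .
\]
We have $0\le2-\se(\kappa)\le C\kappa$ and $0<\se(\kappa)\le2e^{-(1-u_*)\kappa}$. By dominated convergence, the numerator has a finite positive limit as $T\to\infty$. Since $T$ is arbitrary, \eqref{eq:f1} follows from \eqref{eq:YF}.

For \eqref{eq:f2} we must show that $\rho_{li}=o(\by^2)$. By Lemma~\ref{lem:ext}, $\mathcal Sz_i$ is the tensor product of $\Phi_ax_i$ with a fixed vector, up to $o(\by)$. So, up to $C2^{-T}\by$, both $\zeta_i$ and $\mathcal Sz_i$ are sums of vectors $x\otimes\theta$ in which $x$ belongs, at scale $j-T$, to a critical partner of $a$. The same holds for $\zeta_l$ and $\mathcal Sz_l$ with the partners of $b$. In a union of paths, adjacent vertices have no common neighbor. The matrix elements of $1$ and $\mathcal S$ between vectors of this form from different phases are $o(1)$. Hence $\limsup_j|\rho_{li}|/\by_j^2\le C2^{-T}$ for every $T$.

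It remains to prove \eqref{eq:f3}. Lemma~\ref{lem:struct} with one large $T$ gives $y_i\le C\|Y\|_i+\frac14\by_i$ for all $i\ge j_1$, say. By \eqref{eq:f2}, $\|Y\|$ changes by $o(\by)$ in each step. Given $\eta>0$ and after enlarging $j_1$, we therefore get from \eqref{eq:env}
\[
\Gamma^{-\epsilon|i-j|}\|Y\|_i\le\|Y\|_j+\eta\by_j\qquad(i,j\ge j_1).
\]
The indices $i<j_1$ contribute at most $C\sigma_j^\epsilon$ to $\by_j$. Taking the supremum over $i$, with $\eta$ small, gives $\by_j\le C\|Y\|_j+\frac12\by_j+C\sigma_j^\epsilon$.
\end{proof}

\begin{prop}\label{prop:rate}
We have $\|\delta\|_j+\by_j\le C\eta_j$, where $\eta_j=1/j$. If there is no critical pair, this holds with $\eta_j=\sigma_j^\epsilon$.
\end{prop}
\begin{proof}
Put $\sm_j=\sum_{i\ge j}\by_i^2$ and $y_j^*=\sup_{i\ge j}\by_i$. Since $\delta\to0$, equation \eqref{eq:f1} gives $\|\delta\|_j\le C\sm_j$. If there is no critical pair, the claim now follows from \eqref{eq:f3}.

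In general, we go along each path of the graph and choose real numbers $p_a$ with $p_a\mathsf k_{ab}-p_b\mathsf k_{ba}=1$ for all $a\sim b$ with $a<b$. By \eqref{eq:f1}, the increment of $\sum_ap_a\tr\delta_a$ is $\|Y\|^2+o(\by^2)$. Summing to infinity and using \eqref{eq:f3}, we get
\begin{equation}\label{eq:mlow}
\sm_j\le C(\|\delta\|_j+\sigma_j^{2\epsilon}).
\end{equation}

Next put $d_{ab}=\sgn(b-a)\tr(\delta_aY_{ab}Y_{ba})$ and $\gamma_{ab}=2|\partial_a\alpha(a,b)|\log\Gamma>0$. By \eqref{eq:f1}, \eqref{eq:f2} and Taylor expansion of $\alpha$, we have, up to errors $o(\by^2)(\|\delta\|+\by)$,
\begin{align*}
\tr\delta_a'^2-\tr\delta_a^2&=2\sum_{b\sim a}\mathsf k_{ab}d_{ab},\\
\tr(Y_{ab}'Y_{ba}')-\tr(Y_{ab}Y_{ba})&=\gamma_{ab}d_{ab}+\gamma_{ba}d_{ba}\qquad(a\sim b).
\end{align*}
Again going along each path, we choose positive numbers $q_a$ and $q_{ab}=q_{ba}$ with $2q_a\mathsf k_{ab}=q_{ab}\gamma_{ab}$ for all $a\sim b$. Then the main terms cancel in the increment of
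\[
\mathcal I=\sum_aq_a\tr\delta_a^2-\sum_{a\sim b,\ a<b}q_{ab}\tr(Y_{ab}Y_{ba}).
\]
Since $\mathcal I_j\to0$, it follows that
\begin{equation}\label{eq:I}
|\mathcal I_j|=o(1)\,\sm_j(\sm_j+y_j^*).
\end{equation}

We use this in both directions. First, \eqref{eq:f3} and \eqref{eq:I} give
\[
\by_j^2\le C(\sm_j^2+\sigma_j^{2\epsilon})+o(1)\sm_jy_j^* .
\]
Taking the supremum over later indices yields $y_j^*\le C(\sm_j+\sigma_j^\epsilon)$. Second, \eqref{eq:mlow}, \eqref{eq:I} and $\sigma_j^\epsilon\le C\by_j$ now give
\[
\sm_j^2\le C\by_j^2+o(1)\sm_j(\sm_j+\by_j).
\]
Hence $\sm_j^2\le C\by_j^2=C(\sm_j-\sm_{j+1})$. So $1/\sm_j$ increases at least by a fixed amount in each step, and $\sm_j\le C/j$. This bounds both $\|\delta\|_j$ and $y_j^*$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Step 1:} A contraction estimate.

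Fix $a\in\UU$ and define $J\colon\HH_{j+T}\to\HH_j$ by $J\phi=\inn{\Omega_a|\phi}$. By Lemma~\ref{lem:basic}(c), we have $\|J\phi\|_+\le C\|(1+K'/r)^{1/2}\phi\|$ with $C$ independent of $r$.

Let $\|\phi\|_+\le1$ and decompose $\phi$ by Proposition~\ref{prop:complete}. Then $\|J\phi_1\|_+\le C\Gamma^{-T/2}$, and the terms with $x_l\in V_a$ are annihilated by $Q_a^\perp J$. For $x_l\in V_b$ with $b\ne a$,
\[
|\inn{\Omega_a,\theta_l}|\le C\|(1+G_b)^{-1/2}\Omega_a\|+o(1).
\]
By \eqref{eq:coh} and dominated convergence, the norm on the right tends to zero as $T\to\infty$. We can therefore fix $T$ such that, for large $j$,
\begin{equation}\label{eq:contr}
\|Q_a^\perp J\phi\|_+\le\tfrac12\|\phi\|_+ .
\end{equation}

\underline{Step 2:} Existence and convergence.

In this step all scales are multiples of $T$. By Lemma~\ref{lem:low} and Proposition~\ref{prop:rate}, every unit vector $x\in V_{a,j+T}$ satisfies
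\[
\|Q_a^\perp Jx\|_++\|(1-J^*J)x\|\le C\eta_j .
\]
Start with a unit vector $\phi_i\in V_{a,i}$, and define $\phi_j=J\phi_{j+T}$ for $j<i$. By \eqref{eq:contr},
\[
\|Q_a^\perp\phi_j\|_+\le\tfrac12\|Q_a^\perp\phi_{j+T}\|_++C\eta_j .
\]
Since $\eta_j$ is decreasing, $\|Q_a^\perp\phi_j\|_+\le C\eta_j$. Consequently
\[
\|\phi_{j+T}\|^2-\|\phi_j\|^2=\|(1-J^*J)\phi_{j+T}\|^2\le C\eta_j^2 .
\]

Embed $\HH_j$ in $\HH$ by $x\mapsto W(h_{a,\sigma_j})x\otimes\Omega$. Then $\phi_j$ becomes the projection of $\phi_i$ onto the states without photons below $\sigma_j$. By Lemma~\ref{lem:basic}(a), $Q_{a,j}$ becomes $\widehat Q_{\sigma_j}$. All these projections have the same finite rank, so we have shown that
\[
\|\widehat Q_{\sigma_i}-\widehat Q_{\sigma_j}\|^2\le C\sum_{l\ge j}\eta_l^2\qquad(i>j).
\]
Thus they converge in norm to a projection $\widehat Q$ of rank $m_a$. On the range of $\widehat Q_{\sigma_j}$, the nonnegative form of $\widehat H_a(\xi)-E$ is at most $C\eta_j\sigma_j$. By lower semicontinuity, the range of $\widehat Q$ consists of ground states.

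Now let $\sigma_{j+T}\le\sigma\le\sigma_j$. The compressions are nested, so the $(m_a+1)$-st min-max value of $\widehat H_{a,\sigma}(\xi)-E$ is at least $\sigma_j/C$. The form bound just stated then gives $\|\widehat Q_\sigma-\widehat Q_{\sigma_j}\|\le C\eta_j^{1/2}$. This proves (b), once we know that $\widehat Q$ projects onto all ground states.

\underline{Step 3:} There are no other ground states.

Let $|u|<1$ and let $\psi$ be a normalized ground state of $\widehat H_u(\xi)$. Let $\Pi$ be the projection onto the states without photons below $\sigma$. It commutes with $\Pf^2+\Hf$, and $\Pi\psi\to\psi$. The terms of $\widehat H_u(\xi)$ which create photons below $\sigma$ have coefficients of $L^2$-norm $O(\sigma)$. Hence $\|\Pi^\perp\widehat H_u(\xi)\Pi\psi\|=O(\sigma)$, and
\[
\inn{\Pi\psi,(\widehat H_u(\xi)-E)\Pi\psi}=-\inn{\Pi^\perp\widehat H_u(\xi)\Pi\psi,\Pi^\perp\psi}=o(\sigma).
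\]
By Lemma~\ref{lem:basic}(a), $\Pi\psi$ corresponds to a vector $z\in\HH_\sigma$ with $\|z\|\to1$ and $\|K_uz\|_-\to0$.

If $u\in\UU n$, then (P1) shows that there are at most $m_u$ linearly independent ground states. If $u\notin\UU n$, take $\sigma=\sigma_{j+T}$ with arbitrary fixed $T$. Then \eqref{eq:other} gives $\inn{x_l|z}\to0$ for all $l$. Proposition~\ref{prop:complete} yields $1\le C\Gamma^{-T/2}$ for every $T$, which is absurd. This proves (a).

\underline{Step 4:} The extreme points of $\UU$.

Proposition~\ref{prop:complete} shows that $\UU$ is not empty, since Lemma~\ref{lem:new} applies to $\UU'=\emptyset$ by $\lambda_1\le M+C\le2M$ for large $M$; the last bound follows from $\inf\operatorname{spec}K\le C$, a consequence of \eqref{eq:trunc} with $\sigma'=0$. For $a\in\UU$, use vectors of $V_{a,j}$ as trial states in \eqref{eq:lower} and let $j\to\infty$. This gives $\mathcal E(p+q)\le E+aq+q^2/2$ for all real $q$. Hence $\mathcal E'(p+)\le a\le\mathcal E'(p-)$.

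For the converse let $I=[\min\UU,\max\UU]$. By Proposition~\ref{prop:complete} and \eqref{eq:ext2}, for each fixed $R$ the distance from $\inn{x,wx}$ to $I$ tends to zero as $j\to\infty$, uniformly over unit vectors $x\in\HH_j$ with $\|x\|_+^2\le1+R$.

Given a small $q\ne0$, choose $j$ with $\sigma_{j+1}<|q|\le\sigma_j$, and choose a unit vector $\psi\in\HH$ with
\[
\inn{\psi,H(\xi+qn)\psi}\le\mathcal E(p+q)+q^2 .
\]
Then $\inn{\psi,(H(\xi)-E)\psi}\le C\sigma_j$. We use the notation of Section~\ref{sec:cutoff} with $\sigma=\sigma_j$ and $\sigma'=0$, and put $\Pi=\mathbf 1(K\le R)\mathbf 1(\sh\le R)$. Lemma~\ref{lem:basic}(c) gives $\|\Pi^\perp\psi\|^2\le C/R$. The vectors $w'\psi$ and $w'\Pi\psi$ are bounded, and $\|\sigma\sg\Pi\|\to0$. So $\inn{\psi,w'\psi}$ is within $CR^{-1/2}+o(1)$ of $I$. On the other hand,
\[
\mathcal E(p+q)\ge E+q\inn{\psi,w'\psi}-q^2 .
\]
Let $q\downarrow0$ or $q\uparrow0$, and then $R\to\infty$. We obtain $\mathcal E'(p+)\ge\min\UU$ and $\mathcal E'(p-)\le\max\UU$.
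\end{proof}

\end{document}
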